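# Random graph matching at any constant correlation: a short spectral proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li proved that two correlated Erdős–Rényi graphs with polynomially large average degree can be matched exactly in polynomial time, at every constant correlation. We give a short, self-contained proof in the full range of their theorem. Our algorithm scores vertex pairs by the diagonal of a power of one symmetric matrix. Jensen's inequality bounds the total score of the true pairs from below. Cauchy–Schwarz reduces the upper bound on all scores to a trace estimate for a single graph.

## 1. Introduction

Let $\pi_*$ be a hidden uniform permutation of $[n]$. We observe two graphs $G,H$ on $[n]$. Given $\pi_*$, the pairs $(G_{uw},H_{\pi_*(u)\pi_*(w)})$, $u<w$, are independent, and each consists of two Bernoulli$(q)$ variables with correlation $\rho$. Subsampling $\mathcal G(n,p)$ twice with probability $s$ gives this model with $q=ps$ and $\rho=s(1-p)/(1-ps)$.

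**Theorem (Ding and Li [3, Theorem 1.1]).** *Fix $\alpha\in[0,1)$ and $\rho\in(0,1]$, and let $q=n^{-\alpha+o(1)}\le 1/2$. There are a constant $C=C(\alpha,\rho)$ and an algorithm with running time $O(n^C)$ that outputs $\pi_*$ with probability $1-o(1)$.*

As in [3], the algorithm is randomized and knows the parameters.

**Previous work.** Barak, Chou, Lei, Schramm and Sheng [2] handled small correlation in quasi-polynomial time for certain densities. Mao, Rudelson and Tikhomirov [9] achieved polynomial time for sparse graphs with constant $\rho$ close to $1$. Mao, Wu, Xu and Yu [10] did so when $\rho^2$ exceeds Otter's constant $0.338\ldots$.

The proof of the theorem in [3] builds on the Gaussian case [4]. It follows a nonlinear iteration conditionally on its past, using Lindeberg comparison of densities, Gaussian projections and several families of exceptional vertices. It then invokes [2] and [13] for exact recovery.

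Recently, Huang, Jiao, Li and Li [8] matched correlated geometric graphs whose edge density is bounded away from $0$ and $1$. They count seed-decorated paths of growing length, using colour coding, moment estimates for overlapping templates and a Hanson–Wright type argument. They remark that their method should also streamline the Erdős–Rényi case. I know of no proof other than [3] that covers every $\alpha<1$.

**What is new.** The contribution is a different algorithm with a much simpler proof. We make no attempt to improve the exponent $C$.

From constantly many guessed seeds we build a symmetric $n^2\times n^2$ matrix of the form $M=\sum_i A_i\otimes B_i$. The $A_i$ are computed from $G$, and the $B_i$ from $H$. The proof rests on three observations.

1. The true matching has Rayleigh quotient at least a constant $\lambda$, independent of the number of seeds. By Jensen's inequality, its Rayleigh quotient for $M^L$ is at least $\lambda^L$ for every even $L$.
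2. By Cauchy–Schwarz, $\operatorname{tr}M^L$ is bounded using the corresponding traces for $(G,G)$ and $(H,H)$. So the only moment computation of growing order involves a single graph.
3. These two bounds give a permutation that is correct on $n^{1-\varepsilon}$ vertices. One union bound shows that iterated linear assignment turns any such permutation into $\pi_*$.

There is no conditioning on past iterations, no colour coding and no tail bound for individual scores. We use only Bernstein's inequality, the method of moments with Wick's formula, the $O(n^3)$ algorithm for linear assignment, and Sheppard's formula. The last states that $\mathbb E[\operatorname{sgn}g\operatorname{sgn}g']=\frac2\pi\arcsin r$ for standard Gaussians with correlation $r$.

**Borrowed ideas.** Guessing constantly many seeds comes from [3, 4]. Multiplying by seed features along a path appears in [8]. Centred counts of self-avoiding paths are a standard statistic; see [7]. Lemma 4 is modelled on quantum expander estimates [6, 12], and observation 2 is a trace analogue of Haagerup's Cauchy–Schwarz inequality. Lemma 3 is a version of the Füredi–Komlós encoding [5]. The final iteration is the projected power method [11]; versions of it were analysed for nearly correct starting points in [1, 9].

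## 2. The algorithm

Define the constants
$$
\ell=\Big\lfloor\frac1{1-\alpha}\Big\rfloor+1,\quad r=(\rho/2)^\ell,\quad \lambda=\frac{\rho r^2}{20},\quad K=2\big\lceil(10/\lambda)^{52\ell}\big\rceil,\quad \delta=\frac2K .
$$
Let $d=nq(1-q)$, and let $L$ be the least even integer with $\delta^{L/2}\le n^{-2}$. Then $d\le n$, $d^\ell/n\to\infty$ and $L=\Theta(\log n)$. Since $\delta^{-L}=O(n^4)$, we have
$$
R:=(10/\lambda)^L=O\big(n^{1/(13\ell)}\big)=O\big(d^{1/13}\big). \tag{1}
$$

Let $A,B$ be the symmetric matrices with zero diagonal and off-diagonal entries
$$
A_{uw}=(G_{uw}-q)/\sqrt d,\qquad B_{uw}=(H_{uw}-q)/\sqrt d.
$$
From now on, an *edge* means an edge of the complete graph on $[n]$. A *cell* is an ordered pair $(u,v)\in[n]^2$, and a *matching* is a set of cells in distinct rows and columns.

**Step 1: split.** Write $A=A'+A''$ by tossing a fair coin for each edge, assigning its entry to one summand and zero to the other. Split $B=B'+B''$ with independent coins. Put
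$$
P_{su}=\sqrt{2^\ell n}\,\sum_{\gamma}\prod_{e\in\gamma}A'_e,\qquad
Q_{su}=\sqrt{2^\ell n}\,\sum_{\gamma}\prod_{e\in\gamma}B'_e,
$$
where $\gamma$ ranges over the self-avoiding paths with $\ell$ edges from $s$ to $u$.

**Step 2: generate candidates.** Do the following for every tuple $(t_1,\dots,t_K)$ of distinct vertices, regarded as a guess for $(\pi_*(1),\dots,\pi_*(K))$.

(a) With $\operatorname{sgn}0=1$, set
$$
x_k(u)=\operatorname{sgn}P_{ku},\qquad y_k(v)=\operatorname{sgn}Q_{t_kv},\qquad \theta(u,v)=\frac1K\sum_{k=1}^Kx_k(u)y_k(v).
$$

(b) Form the symmetric matrix $M$, indexed by cells, with entries
$$
M_{(u,v),(u',v')}=\theta(u,v)\,A''_{uu'}B''_{vv'}\,\theta(u',v').
$$
The *score* of a cell is its diagonal entry in $M^L$.

(c) Start with $2n$ empty matchings. Process the cells in order of decreasing score, putting each into the first matching in which its row and column are free. Complete each matching arbitrarily to a permutation. These permutations are *candidates*.

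**Step 3: select and refine.** For permutations $\sigma,\tau$, let
$$
F(\sigma,\tau)=\sum_{u,w}A_{uw}B_{\tau(u)\sigma(w)}.
$$
Among all candidates, choose $\sigma$ maximizing $\max_\tau F(\sigma,\tau)$. Replace $\sigma$ by a maximizer of $F(\sigma,\cdot)$, and do this $\lceil\log_2n\rceil$ times. Output the result.

**Running time.** Step 1 takes $O(n^{\ell+1})$ operations, and each $M^L$ takes $O(n^6L)$. Maximizing $F(\sigma,\cdot)$ is a linear assignment problem. The total is $O(n^{K+7})$ arithmetic operations.

The bit complexity is also polynomial. Rounding $q$ down to a multiple of $n^{-3}$ changes the input law by $o(1)$ in total variation. After dropping common normalizing factors, all numbers have $O(\log^2 n)$ bits.

**Conventions.** Condition on $\pi_*$ and relabel $H$ so that $\pi_*$ is the identity. Labels of $H$ affect only tie-breaking and the arbitrary completions, and the proof holds however these are done. In Sections 4 and 5 we consider the correct guess $t_k=k$. Throughout, $n$ is large, and "whp" means with probability $1-o(1)$.

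## 3. Two basic estimates

An *entry at the edge $e$* is any of $A_e,A'_e,A''_e,B_e,B'_e,B''_e$. These six-tuples are independent over edges. Every entry has mean zero, absolute value at most $d^{-1/2}$ and second moment at most $1/n$. Also,
$$
\mathbb E A_eB_e=\frac\rho n,\qquad \mathbb E (A'_e)^2=\mathbb E (B'_e)^2=\frac1{2n},\qquad \mathbb E A'_eB'_e=\mathbb E A''_eB''_e=\frac{\rho}{4n}.
$$

A product of $m\ge2$ entries at one edge has expected absolute value at most $n^{-1}d^{1-m/2}$. Now consider a product of $m$ entries at exactly $b$ distinct edges. Its mean is zero if some edge occurs only once. Otherwise,
$$
|\mathbb E(\text{product})|\le n^{-b}d^{\,b-m/2}. \tag{2}
$$

Set $\eta=d^{-1/3}$.

**Lemma 1.** *Let $k\ge1$. Let $Z$ be a sum of at most $kn$ terms, each the product of two entries and a constant in $[-1,1]$. If every edge is involved in at most four terms, then*
$$
\mathbb P(|Z-\mathbb EZ|>\eta k)\le n^{-5k}.
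$$

*Proof.* Each term shares an edge with at most six others. Greedy colouring therefore splits the terms into seven classes, each consisting of independent terms. A centred term has absolute value at most $2/d$ and variance at most $1/(nd)$. By Bernstein's inequality, the sum of one class deviates from its mean by more than $t=\eta k/7$ with probability at most
$$
2\exp\Big(-\frac{t^2}{2k/d+4t/(3d)}\Big)\le 2\exp\big(-kd^{1/3}/147\big).
$$
Sum over the classes, and use that $d$ grows polynomially in $n$. ∎

## 4. The seed signs

**Lemma 2.** *Whp, $\sum_u\theta(u,u)\ge rn/2$, and $|\langle x_k,x_l\rangle|,\,|\langle y_k,y_l\rangle|\le n/K$ for all $k\ne l$.*

*Proof.* Let $T=[K+2]$. We claim that the pairs $(P_{su},Q_{su})$, for $s<u$ in $T$, converge jointly in law to independent pairs of standard Gaussians with correlation $r$.

Expand a product of $m$ of these variables as a sum over $m$-tuples of paths. Up to relabelling vertices outside $T$, there are boundedly many types of tuples. Consider a type whose union has $a$ vertices outside $T$ and $b$ edges. It contributes to the mean only if each edge is used at least twice, so we may assume $b\le m\ell/2$. By (2), its contribution is
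$$
O\big(n^{m/2+a-b}d^{\,b-m\ell/2}\big)=O\Big(n^{\,a-b(\ell-1)/\ell}\,\big(n/d^\ell\big)^{m/2-b/\ell}\Big). \tag{3}
$$

Reveal the paths one at a time. A path that brings $i\ge1$ new vertices outside $T$ brings at least $i+1$ new edges, and $i+1\ge i\ell/(\ell-1)$ because $i\le\ell-1$. Thus $a\le b(\ell-1)/\ell$. Equality requires each path to bring either $\ell-1$ new vertices outside $T$ or no new edge. In that case, by induction, the union consists of internally disjoint paths with interiors outside $T$, and a path bringing no new edge repeats an earlier one.

So (3) tends to zero unless both $a=b(\ell-1)/\ell$ and $b=m\ell/2$. This means that the paths coincide in pairs, and their interiors are otherwise disjoint and avoid $T$. Each pair contributes a factor $1+o(1)$ if it comes from two $P$'s or two $Q$'s, and a factor $r+o(1)$ if it comes from one of each. The limiting moments are therefore given by Wick's formula, which proves the claim.

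The vertices outside $[K]$ are exchangeable. By the claim and Sheppard's formula, the first two moments of $\langle x_k,y_k\rangle/n$ tend to $c$ and $c^2$, where $c=\frac2\pi\arcsin r>r/2$. Likewise, for $k\neq l$, the second moments of $\langle x_k,x_l\rangle/n$ and $\langle y_k,y_l\rangle/n$ tend to zero. Chebyshev's inequality finishes the proof, since $K$ is constant. ∎

## 5. A good candidate

### 5.1 A trace estimate for one graph

Consider ordered pairs of closed walks of length $L$ that together traverse each of their edges at least twice. The *shape* of such a pair is obtained by renaming its vertices $1,2,\dots$ in order of first appearance.

**Lemma 3.** *For $j\ge0$, at most $9^L(2L)^{4j+12}$ shapes have at least $L-j$ vertices.*

*Proof.* Traverse the first walk and then the second. Call a step a *discovery* if it reaches a previously unvisited vertex. The discovery edges form a rooted forest with at least $L-j-2$ edges. Call the second traversal of a forest edge a *return*. Every forest edge has a return, so there are at most $2j+4$ other steps. Deleting those steps cuts the two walks into at most $2j+6$ *runs*, possibly empty, each moving within the forest.

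For a given run, call a vertex *old* if it has been visited by the start of the run, including the starting vertex. Record which of the three kinds each step is. For each run, record its starting vertex and the last old vertex it visits. There are at most $3^{2L}(2L)^{2(2j+6)}$ records. To show that a record determines the shape, it suffices to identify, in order, the destinations of the returns.

A return from $u$ cannot lead to a child of $u$ discovered during the current run. Indeed, the run has already gone from $u$ to that child and come back, using that edge twice. Hence a return from a vertex that is not old goes to its parent, and a return from an old vertex goes to an old vertex.

Returns of the second kind join end to end, because an excursion away from the old vertices can come back only where it left. They repeat no edge. So they follow the unique path between the two recorded vertices in the forest on the old vertices, which is already known. ∎

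**Lemma 4.** *Let $\Gamma$ be a deterministic symmetric matrix with entries in $[0,1]$ and row sums at most $\delta n$. Let $W$ be symmetric with zero diagonal. Suppose its entries above the diagonal are independent and centred, with $|W_e|\le d^{-1/2}$ and $\mathbb EW_e^2\le1/n$. Then, with indices modulo $L$,*
$$
\mathbb E\sum_{u,v\in[n]^L}\ \prod_{i=1}^L W_{u_iu_{i+1}}W_{v_iv_{i+1}}\Gamma_{u_iv_i}\ \le\ 2\cdot 9^L(2L)^{12}. \tag{4}
$$

*Proof.* Only pairs of walks of the kind described above contribute. Fix a shape with $a$ vertices and $b\le L$ edges, and put $j=L-\min(a,b)$. As in (2), the product of the $W$'s has mean at most $n^{-b}d^{\,b-L}$ in absolute value. We show that the shape contributes at most $(\delta d)^{-j}$.

If $a\le b$, bound $\Gamma$ by $1$. The contribution is at most
$$
n^{a-b}d^{\,b-L}\le d^{\,a-L}\le(\delta d)^{-j}.
$$

Suppose $a>b$. The union of the walks has at most two components, so $a\le b+2$, and some component is a tree. One of the walks, say $u$ by symmetry, lies in this tree. Being closed, it visits at most $L/2+1$ vertices.

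Choose the labels of those vertices first. Each remaining vertex equals some $v_i$. Keep one such factor $\Gamma_{u_iv_i}$ for each remaining vertex, and bound all other $\Gamma$ factors by $1$. Summing over the label of a remaining vertex then gives at most $\delta n$. Therefore
$$
\sum_{\text{labellings}}\ \prod_i\Gamma_{u_iv_i}\le n^a\delta^{\,a-L/2-1}\le n^{b+2}\delta^{\,b-L/2}\le n^b\delta^{\,b-L},
$$
where the last step uses $n^2\le\delta^{-L/2}$. The contribution is at most $(\delta d)^{b-L}=(\delta d)^{-j}$.

In both cases $a\ge L-j$. By Lemma 3, the total is at most
$$
9^L(2L)^{12}\sum_{j\ge0}\Big(\frac{(2L)^4}{\delta d}\Big)^j,
$$
and the ratio of this geometric series tends to zero. ∎

### 5.2 Signal and noise

Let $\mathbf e_{uv}$ be the basis vector of the cell $(u,v)$. The true matching corresponds to the unit vector $\psi=n^{-1/2}\sum_u\mathbf e_{uu}$.

**Lemma 5.** *Whp, $\langle\psi,M\psi\rangle\ge\lambda$ and $\operatorname{tr}M^L\le10^L$.*

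*Proof.* Apply Lemma 1 with $k=n$, and take a union bound over the $(K+1)^n$ vectors $z\in\{-1,-1+2/K,\dots,1\}^n$. Whp, uniformly in $z$,
$$
\frac1n\sum_{u\ne w}z_uz_wA''_{uw}B''_{uw}=\frac\rho4\Big(\frac1n\sum_uz_u\Big)^2+o(1).
$$
For $z_u=\theta(u,u)$, the left side is $\langle\psi,M\psi\rangle$. By Lemma 2, it is whp at least $\rho r^2/16-o(1)\ge\lambda$.

For the trace, let $X_k=\operatorname{diag}(x_k)$ and $Y_k=\operatorname{diag}(y_k)$. Then
$$
M=K^{-2}\sum_{k,l}(X_kA''X_l)\otimes(Y_kB''Y_l).
$$
For a word $\omega=(k_1,l_1,\dots,k_L,l_L)\in[K]^{2L}$, put
$$
g_\omega=K^{-L}\operatorname{tr}\prod_{i=1}^LX_{k_i}A''X_{l_i},\qquad
h_\omega=K^{-L}\operatorname{tr}\prod_{i=1}^LY_{k_i}B''Y_{l_i}.
$$
The trace of a tensor product is the product of the traces, so
$$
\operatorname{tr}M^L=\sum_\omega g_\omega h_\omega\le\Big(\sum_\omega g_\omega^2\Big)^{1/2}\Big(\sum_\omega h_\omega^2\Big)^{1/2}. \tag{5}
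$$

Each factor on the right involves only one graph. Expanding the traces and summing over $\omega$ shows that $\sum_\omega g_\omega^2$ is exactly the sum in (4), with
$$
W=A'',\qquad \Gamma_{uv}=\Big(\frac1K\sum_kx_k(u)x_k(v)\Big)^2.
$$
By Lemma 2, whp every row of $\Gamma$ satisfies
$$
\sum_v\Gamma_{uv}\le K^{-2}\sum_{k,l}|\langle x_k,x_l\rangle|\le \frac{2n}K=\delta n .
$$

Condition on $A'$ and on the coins used to split $A$, and on nothing else. This fixes $\Gamma$. The entries of $A''$ remain independent, and each is either zero or has the law of $A_e$. So Lemma 4 applies whenever the row bound holds. Since $9^L(2L)^{12}=o(10^L)$, Markov's inequality gives $\sum_\omega g_\omega^2\le10^L$ whp. The same holds for $\sum_\omega h_\omega^2$ by symmetry, and (5) finishes the proof. ∎

### 5.3 Rounding

**Lemma 6.** *Whp, some candidate has at least $nd^{-1/4}$ fixed points.*

*Proof.* Assume the conclusions of Lemma 5. Put
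$$
S_{uv}=\sqrt n\,\lambda^{-L/2}\,\|M^{L/2}\mathbf e_{uv}\|.
$$
Then $S_{uv}^2$ is proportional to the score of $(u,v)$. Since $M$ is symmetric and $L$ is even, the spectral theorem and Jensen's inequality give
$$
\|M^{L/2}\psi\|^2=\langle\psi,M^L\psi\rangle\ge\langle\psi,M\psi\rangle^L\ge\lambda^L.
$$
The triangle inequality and the trace bound now give, respectively,
$$
\sum_uS_{uu}\ge n,\qquad \sum_{u,v}S_{uv}^2\le Rn.
$$

Call a cell *heavy* if $S_{uv}\ge1/2$. There are at most $4Rn$ heavy cells. The heavy diagonal cells contribute at least $n/2$ to $\sum_uS_{uu}$, so by Cauchy–Schwarz there are at least $n/(4R)$ of them.

At most $n/(16R)$ rows contain more than $64R^2$ heavy cells, and the same holds for columns. At least $n/(8R)$ heavy diagonal cells avoid all those rows and columns. In Step 2(c), such a cell is preceded only by heavy cells, so it enters a matching of index at most $128R^2$. Hence some matching contains at least $n/(1024R^3)$ diagonal cells. By (1), this is at least $nd^{-1/4}$ for large $n$. ∎

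## 6. Exact recovery

Write $\operatorname{Fix}\sigma$ for the set of fixed points of $\sigma$. Put $f(\sigma)=|\operatorname{Fix}\sigma|/n$ and $m(\sigma)=n-|\operatorname{Fix}\sigma|$. For $U\subseteq[n]$, let
$$
F_U(\sigma,\tau)=\sum_{u\in U}\sum_wA_{uw}B_{\tau(u)\sigma(w)}.
$$

**Lemma 7.** *Whp, simultaneously for all sets $U$ and all permutations $\sigma,\tau$,*
$$
\big|F_U(\sigma,\tau)-\rho f(\sigma)\,|U\cap\operatorname{Fix}\tau|\big|\le2\eta\big(|U|+m(\sigma)\big). \tag{6}
$$

*Proof.* Let $k=|U|+m(\sigma)$. The case $k=0$ is trivial.

The term indexed by $(u,w)$ has mean $\rho/n$ if $u\ne w$ and $\{\tau(u),\sigma(w)\}=\{u,w\}$, and mean zero otherwise. The number of terms of the first kind differs from $|U\cap\operatorname{Fix}\tau|\,|\operatorname{Fix}\sigma|$ by at most $|U|$: we lose at most $|U|$ terms with $w=u$, and gain at most $|U|$ with $w=\tau(u)$. So $\mathbb EF_U(\sigma,\tau)$ is within $|U|/n\le\eta k$ of $\rho f(\sigma)|U\cap\operatorname{Fix}\tau|$.

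There are at most $kn$ terms. An edge occurs at most twice as $\{u,w\}$ and at most twice as $\{\tau(u),\sigma(w)\}$. By Lemma 1, (6) fails with probability at most $n^{-5k}$.

The inequality depends only on $(U,\tau|_U,\sigma)$, and there are at most $(k+1)n^{2k}$ such triples for a given $k$. The total failure probability is at most $\sum_{k\ge1}(k+1)n^{-3k}=o(1)$. ∎

**Proof of the theorem.** Assume the conclusions of Lemmas 6 and 7. The rest of the argument is deterministic.

*Selection.* Taking $U=[n]$ in (6) shows that every $\sigma$ satisfies
$$
\big|\max_\tau F(\sigma,\tau)-\rho f(\sigma)n\big|\le4\eta n .
$$
By Lemma 6, the candidate chosen in Step 3, whichever seed guess produced it, has $\rho f(\sigma)\ge\rho d^{-1/4}-8\eta$. Since $\eta=d^{-1/3}$, for large $n$ this implies
$$
\rho f(\sigma)\ge12\eta. \tag{7}
$$

*Refinement.* Let $\sigma$ be any permutation satisfying (7), and let $\tau$ maximize $F(\sigma,\cdot)$. Take $U=[n]\setminus\operatorname{Fix}\tau$. Since $\tau$ agrees with the identity outside $U$, we have $F_U(\sigma,\tau)\ge F_U(\sigma,\mathrm{id})$. Applying (6) to both sides gives
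$$
12\eta\,m(\tau)\le\rho f(\sigma)\,m(\tau)\le4\eta\big(m(\tau)+m(\sigma)\big).
$$
Thus $m(\tau)\le m(\sigma)/2$, and in particular $\tau$ also satisfies (7).

The selected candidate has fewer than $n$ errors, and each iteration at least halves their number. After $\lceil\log_2n\rceil$ iterations none remain, so the algorithm outputs $\pi_*$. ∎
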